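\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\cB{\mathcal{B}}\def\cC{\mathcal{C}}\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}\def\cL{\mathcal{L}}\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}\def\cT{\mathcal{T}}\def\cU{\mathcal{U}}
\def\cZ{\mathcal{Z}}\def\CC{\mathbb{C}}
\def\fg{\mathfrak{g}}\def\fgl{\mathfrak{gl}}\def\fsl{\mathfrak{sl}}
\def\ext{\mathrm{ext}}\def\cc{\mathbf{c}}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ct}{ct}

\title{Two-boundary centralizer algebras via matrix invariants}
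\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The degenerate two-boundary Hecke algebra $\cH_k$ acts on
$M\otimes N\otimes V^{\otimes k}$, where $M$ and $N$ are rectangular modules
for $\fgl_n$ or $\fsl_n$ and $V$ is the standard module. Daugherty
constructed seminormal representations of this algebra and used them to show
that it acts irreducibly on each multiplicity space. We give a short proof of
both results, in the opposite order. For square-zero matrices $X$ and $Y$,
the trace of a word in $X$ and $Y$ is a multiple of the trace of a power of
$X+Y$. It follows that $\cH_k$ and the center of the enveloping algebra
generate the whole centralizer. Irreducibility is then immediate, and the
seminormal formulas are obtained by rescaling a basis, without checking any
relation on them.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

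\section{Introduction}

Schur--Weyl duality says that permutations account for all
$\fgl_n$-endomorphisms of a tensor power of $V=\CC^n$. Attaching further
modules to the tensor power brings in larger algebras:
\begin{enumerate}
\item the \emph{degenerate affine Hecke algebra} acts on
$M\otimes V^{\otimes k}$ (Arakawa and Suzuki \cite{AS});
\item the \emph{degenerate two-boundary Hecke algebra} $\cH_k$, and its
extension $\cH_k^\ext$, act on $M\otimes N\otimes V^{\otimes k}$ when $M$ and
$N$ have rectangular highest weights (Daugherty \cite{Da}).
\end{enumerate}
The main theorem of \cite{Da} constructs simple $\cH_k^\ext$-modules by
explicit seminormal formulas, and shows that the multiplicity spaces of
$M\otimes N\otimes V^{\otimes k}$ are simple over $\cH_k^\ext$ and over $\cH_k$
\cite[Proposition 5.2, Theorem 5.3, Corollary 5.5]{Da}. (Numbers refer to the
arXiv version.) Its proof requires a second presentation of the algebra, a
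case analysis of the partitions in a product of two rectangles, an expansion
of each relation on the proposed matrices, and an algorithm connecting any two
tableaux. Zhu \cite{Zh} obtains the analogue for $\fgl(n|m)$ by reducing to
Daugherty's modules. Daugherty and Ram \cite{DR} treat the quantum case through
a classification of calibrated modules in type C, which rests on an analysis
of the representations in rank two. Here we prove the theorem of \cite{Da}
with none of these steps.

Sections \ref{sec:braid} and \ref{sec:Hecke} recall the algebras and their
action, following \cite{Da} and including the short proofs. The central result
is Theorem \ref{thm:centralizer} in Section \ref{sec:tensor}:
\[
\End_{\fgl_n}(M\otimes N\otimes V^{\otimes k})
=(\text{image of }\cH_k)\cdot(\text{image of the center of }\cU\fgl_n).
\]
After passing to an associated graded algebra, this comes down to the identity
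$\tr (X+Y)^{2m}=2\tr (XY)^m$ for matrices with $X^2=Y^2=0$. The center acts on
a multiplicity space by scalars, so simplicity follows at once
(Corollary \ref{cor:simple}).

Simplicity then supplies the combinatorics. For $k=0$ it says that
$M\otimes N$ is multiplicity free; for $k=1$ it determines the first edges of
the Bratteli diagram; and for general $k$ it says that any two paths with the
same end are connected by elementary moves. In Section \ref{sec:seminormal} we
use this to show that the seminormal matrices are the matrices of tensor space
in a rescaled basis (Proposition \ref{prop:criterion} and Theorem
\ref{thm:values}). We also cover a case in which the formula for $x_1$ in
\cite{Da} has a zero denominator (Lemma \ref{lem:zero}).

Several of the ideas have precedents. Cramp\'e, Poulain d'Andecy and Vinet
\cite[\S3]{CPV} use the PBW filtration and matrix invariants to generate the
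diagonal centralizer in a tensor power of $\cU\fgl_n$ by polarized traces, and
Brundan and Kleshchev \cite{BK} prove higher level Schur--Weyl duality by
passing to associated graded algebras. Reading seminormal coefficients from
local relations is the method of Okounkov and Vershik \cite{OV}, and moving
between weight spaces with the Weyl group is basic to the calibrated modules
of \cite{Ra,DR}. What we add is the reduction of all traces to central ones
for two rectangles, and the deduction of the rest of the theory from it. We
are not aware of an earlier statement of Theorem \ref{thm:centralizer}. Apart
from standard facts about $\fgl_n$-modules, the proof quotes two classical
results: the first fundamental theorem for matrix invariants, and Tits'
solution of the word problem in Coxeter groups.

\section{The two-boundary braid algebra}\label{sec:braid}

Let $k\ge0$. The algebra $\cG_k$ of \cite{Da} is generated by the group
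algebra $\CC S_k$, with basis $\{t_\pi\}$, and by three polynomial rings
$\CC[x_1,\dots,x_k]$, $\CC[y_1,\dots,y_k]$ and $\CC[z_0,\dots,z_k]$. Write
$t_i=t_{(i\ i+1)}$, $m_{i,i+1}=x_{i+1}-t_ix_it_i$, and
$m_{i,j}=t_{(i\ j-1)}m_{j-1,j}t_{(i\ j-1)}$ for $i<j-1$. The relations are
\begin{gather}
t_i\text{ commutes with }x_i+x_{i+1},\ y_i+y_{i+1},
\text{ and with }x_j,y_j,z_j\text{ for }j\ne i,i+1;\label{G1}\\
z_0+\dots+z_i\text{ commutes with }x_j\text{ and }y_j\text{ for }j\le i;
\label{G2}\\
y_{i+1}-t_iy_it_i=m_{i,i+1},\qquad
t_it_{i+1}m_{i,i+1}t_{i+1}t_i=m_{i+1,i+2};\label{G3}\\
z_j=x_j+y_j-\textstyle\sum_{i<j}m_{i,j}\quad\text{for }j\ge1.\label{G4}
\end{gather}

Let $\fg$ be a complex reductive Lie algebra with a nondegenerate invariant
symmetric form and dual bases $\{b_i\}$, $\{b_i^*\}$. Put
$\kappa=\sum b_ib_i^*$ and $\gamma=\sum b_i\otimes b_i^*$. Let $M,N,V$ be
finite-dimensional simple $\fg$-modules and set
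\[U=M\otimes N\otimes V^{\otimes k}.\]
Label the factors $M,N,1,\dots,k$, and let $\gamma_{r,s}$ be $\gamma$ acting on
the factors $r$ and $s$.

\begin{thm}[{\cite[Theorem 2.1]{Da}}]\label{thm:braid}
There is a homomorphism $\Phi\colon\cG_k\to\End_\fg(U)$ under which $S_k$
permutes the copies of $V$, $z_0\mapsto\gamma_{M,N}$, and, for $j\geq1$,
\[
x_j\mapsto\gamma_{M,j}+\sum_{i<j}\gamma_{i,j},\qquad
y_j\mapsto\gamma_{N,j}+\sum_{i<j}\gamma_{i,j},\qquad
z_j\mapsto\gamma_{M,j}+\gamma_{N,j}+\sum_{i<j}\gamma_{i,j}.
\]
\end{thm}

\begin{proof}
For a set $J$ of factors, let $\Gamma_J=\sum_{\{r,s\}\subseteq J}\gamma_{r,s}$.
Up to an additive scalar, $2\Gamma_J$ is $\kappa$ acting on the tensor product
of these factors. So $\Gamma_J$ commutes with $\fg$, with every
$\fg$-endomorphism of that product, and with every operator on the other
factors. The sums $x_1+\dots+x_j$, $y_1+\dots+y_j$ and $z_0+\dots+z_j$ map to
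$\Gamma_J$ for $J=\{M,1,\dots,j\}$, $\{N,1,\dots,j\}$ and $\{M,N,1,\dots,j\}$.
This gives the commutativity of each family, \eqref{G1} and \eqref{G2}.
Finally $m_{i,j}\mapsto\gamma_{i,j}$ and
$y_{i+1}-t_iy_it_i\mapsto\gamma_{i,i+1}$, which gives \eqref{G3} and
\eqref{G4}.
\end{proof}

The normalization in \cite[Theorem 2.1]{Da} adds a scalar to each $x_j$ and
$y_j$, and twice that scalar to $z_j$, for $j\ge1$. This preserves the
relations.

\section{The two-boundary Hecke algebra}\label{sec:Hecke}

Fix positive integers $a,b,p,q$ with $p\ge q$. The algebra $\cH_k^\ext$ is the
quotient of $\cG_k$ by
\begin{equation}\label{eq:Hecke}
m_{i,i+1}=t_i,\qquad (x_1-a)(x_1+p)=0,\qquad (y_1-b)(y_1+q)=0,
\end{equation}
and $\cH_k$ is the subalgebra generated by all the generators except $z_0$. Put
\begin{gather*}
\alpha=\tfrac12(a+p),\qquad\beta=\tfrac12(b+q),\qquad h=\tfrac12(a-p+b-q),\\
w_j=z_j-h,\qquad g_0=x_1-\tfrac12(a-p),\qquad g_i=t_i\quad(1\le i<k).
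\end{gather*}
The three sequences $x_j$, $y_j$ and $\sum_{i<j}m_{i,j}=\sum_{i<j}t_{(i\ j)}$
satisfy the recursion $u_{j+1}=t_ju_jt_j+t_j$, and hence so does $z_j$ for
$j\ge1$. Thus $g_0,\dots,g_{k-1},w_1,\dots,w_k$ generate $\cH_k$. The quadratic
relations read $g_0^2=\alpha^2$ and $(w_1-g_0)^2=\beta^2$. Together with
\eqref{G1} and \eqref{G2}, these facts give
\begin{align}
g_0^2&=\alpha^2,& g_0w_1+w_1g_0&=w_1^2+\alpha^2-\beta^2,&
g_0w_j&=w_jg_0\ \ (j\ge2),\label{H0}\\
g_i^2&=1,& w_{i+1}g_i-g_iw_i&=g_iw_{i+1}-w_ig_i=1,&
g_iw_j&=w_jg_i\ \ (j\ne i,i+1)\label{Hi}
\end{align}
for $i\ge1$.

Let $W$ be the Coxeter group of signed permutations of $k$ coordinates. Its
generator $s_0$ negates the first coordinate, and $s_i$ exchanges coordinates
$i$ and $i+1$. Let $o_{ij}$ be the order of $s_is_j$. For $i\ne j$,
\begin{equation}\label{Hbraid}
\underbrace{g_ig_jg_i\cdots}_{o_{ij}}=\underbrace{g_jg_ig_j\cdots}_{o_{ij}}
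+\text{a linear combination of shorter words in }g_i,g_j.
\end{equation}
Shorter words occur only for $\{i,j\}=\{0,1\}$, where \eqref{Hbraid} is
$x_1x_2=x_2x_1$. We never need to know whether
\eqref{H0}--\eqref{Hbraid} are part of a presentation.

\section{Tensor space as an $\cH_k$-module}\label{sec:tensor}

From now on $\fg=\fgl_n$ with its trace form, $n\ge p$, and
\[M=L((a^p)),\qquad N=L((b^q)),\qquad V=\CC^n,\]
where $L(\mu)$ is the simple module of highest weight $\mu$. The case of
$\fsl_n$ is in Remark \ref{rk:sl}.

\subsection{Preliminaries on $\fgl_n$ and matrix invariants}

The \emph{content} of a box is its column number minus its row number. Let
$\ct(\mu)$ be the sum of the contents of a partition $\mu$. We use the
following standard facts; see \cite[I.5, I.9]{Mac} for the last two.
\begin{enumerate}
\item[(F1)] $\kappa$ acts on $L(\mu)$ by $n|\mu|+2\ct(\mu)$. Hence $\gamma$
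acts on $L(\lambda)\subseteq L(\mu)\otimes L(\nu)$ by
$\ct(\lambda)-\ct(\mu)-\ct(\nu)$.
\item[(F2)] $L(\mu)\otimes V$ is the direct sum of the $L(\lambda)$, where
$\lambda$ has at most $n$ rows and is $\mu$ with one box added.
\item[(F3)] The multiplicity of $L(\lambda)$ in $L(\mu)\otimes L(\nu)$ is the
same for all $n$ for which the three modules are defined. If it is nonzero,
then $\mu\subseteq\lambda$, and no column of $\lambda/\mu$ has more boxes than
$\nu$ has rows.
\end{enumerate}

Let $\cR$ be the algebra of polynomial maps
$\fg\times\fg\to\End(V^{\otimes k})$, with variables $(X,Y)$ and with $G=GL_n$
acting by conjugation. Write $X^{(r)}$ for $X$ acting on the $r$th copy of $V$.

\begin{lemma}\label{lem:FFT}
The algebra $\cR^G$ is generated by the permutations, the maps $X^{(r)}$ and
$Y^{(r)}$, and the traces of words in $X$ and $Y$.
\end{lemma}

\begin{proof}
The first fundamental theorem \cite[Theorem 1.3]{Pr} says that a polynomial
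function of several complex matrices which is invariant under simultaneous
conjugation is a polynomial in traces of words in those matrices. For
$f\in\cR^G$, apply it to $\tr\big(f(X,Y)(A_1\otimes\dots\otimes A_k)\big)$.
This function is multilinear in the $A_r$, so it is a combination of products
of traces in which each $A_r$ occurs once. Reading those traces as the cycles
of a permutation $\pi$, such a product is
$\tau\cdot\tr\big(t_\pi(P_1A_1\otimes\dots\otimes P_kA_k)\big)$, where the $P_r$
are words in $X,Y$, and $\tau$ is a product of traces of such words. As the
trace form is nondegenerate, $f$ is a combination of the maps
$\tau\, t_\pi(P_1\otimes\dots\otimes P_k)$.
\end{proof}

\subsection{The centralizer}

Here $\gamma=\sum E_{ij}\otimes E_{ji}$ is the flip on $V\otimes V$. The boxes
that can be added to $(a^p)$ have contents $a$ and $-p$. So by (F1) and (F2),
\begin{equation}\label{eq:quad}
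(\gamma-a)(\gamma+p)=0\text{ on }M\otimes V,\qquad
(\gamma-b)(\gamma+q)=0\text{ on }N\otimes V.
\end{equation}
Thus $\Phi$ respects \eqref{eq:Hecke}, and $\cH_k^\ext$ acts on $U$. Let
$\cZ\subseteq\End_\fg(U)$ be the image of the center of $\cU\fg$.

\begin{thm}\label{thm:centralizer}
$\End_\fg(U)=\Phi(\cH_k)\,\cZ$.
\end{thm}

\begin{proof}
Since $\cZ$ is central in $\cC=\End_\fg(U)$, the space $\cB=\Phi(\cH_k)\cZ$ is a
subalgebra of $\cC$. The modules $M$ and $N$ are simple, so the natural map
\[\cU\fg\otimes\cU\fg\otimes\End(V^{\otimes k})\longrightarrow\End(U)\]
is surjective. Filter the left side by total PBW degree, with
$\End(V^{\otimes k})$ in degree $0$, and let $F_0\subseteq F_1\subseteq\cdots$
be the image filtration. The associated graded algebra of the left side is
$\cR$, where $E_{ij}$ in the two copies of $\fg$ corresponds to $X_{ji}$ and to
$Y_{ji}$. We obtain a $G$-equivariant surjection of graded algebras
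\[\sigma\colon\cR\longrightarrow\gr\End(U).\]
Give $\cB$ and $\cC$ the induced filtrations. By complete reducibility,
$\gr\cC\subseteq(\gr\End(U))^G=\sigma(\cR^G)$. It is therefore enough to show
that $\sigma$ maps each generator in Lemma \ref{lem:FFT} into the subalgebra
$\gr\cB$. For then $\gr\cB=\gr\cC$, and $\cB=\cC$ by induction on the degree.

The permutations lie in $\cB\cap F_0$. The classes of $\Phi(x_1)$ and
$\Phi(y_1)$ in $F_1/F_0$ are $\sigma(X^{(1)})$ and $\sigma(Y^{(1)})$, and
conjugating by permutations gives the other $\sigma(X^{(r)})$ and
$\sigma(Y^{(r)})$. Only the traces remain.

The kernel of $\sigma$ contains $\tr X$ and $\tr Y$, because the identity
matrix acts on $M$ and on $N$ by scalars. It also contains the entries of
$X^2$ and $Y^2$. Indeed, the $(j,l)$ entry of \eqref{eq:quad} says that
$\sum_iE_{ij}E_{li}$ acts on $M$ as $(a-p)E_{lj}+ap\,\delta_{jl}$, which has
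lower degree; so $\sigma((X^2)_{jl})=0$, and similarly for $Y$. Hence $\sigma$
kills the trace of every nonempty word that is not a cyclic shift of some
$(XY)^m$. In particular,
\[2\,\sigma\big(\tr(XY)^m\big)=\sigma\big(\tr(X+Y)^{2m}\big)\qquad(m\ge1).\]
Now the diagonal action of $E_{ij}$ on $U$ has class $\sigma((X+Y)_{ji})$ in
$F_1/F_0$, since its action on $V^{\otimes k}$ has degree $0$. So the right side
is the class in $F_{2m}/F_{2m-1}$ of the central Gelfand invariant
$\sum E_{i_1i_2}E_{i_2i_3}\cdots E_{i_{2m}i_1}$ acting on $U$, and it lies in
$\gr\cB$.
\end{proof}

\begin{cor}\label{cor:simple}
Every nonzero multiplicity space $\cL^\lambda=\Hom_\fg(L(\lambda),U)$ is simple
as an $\cH_k$-module, and hence as an $\cH_k^\ext$-module.
\end{cor}

\begin{proof}
It is a simple $\End_\fg(U)$-module on which $\cZ$ acts by scalars.
\end{proof}

\begin{remark}\label{rk:sl}
The identity matrix acts on $U$ by a scalar, so $\fsl_n$ and $\fgl_n$ have the
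same centralizer and the same multiplicity spaces. Their tensors $\gamma$
differ by $\frac1nI\otimes I$, which acts on any two factors by a scalar. The
shifts in \cite[Theorems 4.9 and 4.10]{Da} remove these scalars, so that for
either Lie algebra the representation $\Phi'$ used there is our $\Phi$. All
our results therefore hold for $\fsl_n$ as well.
\end{remark}

\subsection{Paths in the Bratteli diagram}

For $k=0$, Corollary \ref{cor:simple} says that $M\otimes N$ is multiplicity
free. Let $\cP_0$ be the set of partitions occurring in it for large $n$, and
let $\cP_j$ consist of the partitions obtained by adding one box to a member of
$\cP_{j-1}$. For $\lambda\in\cP_k$, let $\cT_\lambda$ be the set of paths
\[T=(T^{(0)}\subset T^{(1)}\subset\dots\subset T^{(k)}=\lambda),
\qquad T^{(j)}\in\cP_j.\]
Whenever we consider $\cL^\lambda$, we take $n$ to be at least the number of
rows of $\lambda$. Composing embeddings $L(T^{(j)})\to L(T^{(j-1)})\otimes V$
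and $L(T^{(0)})\to M\otimes N$ gives a basis $\{v_T\mid T\in\cT_\lambda\}$ of
$\cL^\lambda$. The element $z_j$, $j\geq1$, acts as $\gamma$ on
$(M\otimes N\otimes V^{\otimes j-1})\otimes V$. So by (F1),
$w_jv_T=c_T(j)v_T$, where
\begin{gather*}
c_T(0)=\ct(T^{(0)})-\ct((a^p))-\ct((b^q))-h,\\
c_T(j)=\ct(T^{(j)})-\ct(T^{(j-1)})-h\qquad(j\ge1).
\end{gather*}
A partition has at most one removable box of each content. Working down from
$\lambda$, we see that the vector $\cc_T=(c_T(1),\dots,c_T(k))$ determines $T$.

\begin{remark}
The following description of $\cP_0$ is needed only to compare $c_T(0)$ with
the formula in \cite{Da}. By \cite[Theorem 2.4]{Ok}, $\nu\in\cP_0$ exactly when
$\nu$ has at most $p+q$ rows, $\nu_q\ge\max(a,b)$, $\nu_i=a$ for $q<i\le p$,
and $\nu_i+\nu_{p+q+1-i}=a+b$ for $i\le q$. So $\nu$ arises from $(a^p)+(b^q)$
by moving boxes below row $p$, and a box arriving at content $c$ comes from
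content $2h-c$. Hence $c_T(0)=abq-h+2\sum(c-h)$, summed over the contents $c$
of the boxes of $T^{(0)}$ below row $p$.
\end{remark}

Two consecutively added boxes either share an edge, and then their contents
differ by $1$, or are both removable, and then their contents differ by at
least $2$. So for $1\le i<k$ we may define
\[d_i(T)=\frac1{c_T(i+1)-c_T(i)},\qquad e_i(T)=1-d_i(T)^2.\]
With $c=c_T(1)$, also define
\[
d_0(T)=\frac{c^2+\alpha^2-\beta^2}{2c}\ \text{ if }c\ne0,\qquad
d_0(T)=\alpha\ \text{ if }c=0,\qquad e_0(T)=\alpha^2-d_0(T)^2.
\]
Note that $e_0(T)$ is an even function of $c$.

\begin{lemma}\label{lem:moves}
Let $T\in\cT_\lambda$ and $0\le i<k$. There is a path $S\ne T$ in $\cT_\lambda$
with $\cc_S=s_i\cc_T$ if and only if $e_i(T)\ne0$.
\end{lemma}

\begin{proof}
Such a path agrees with $T$ from level $i+1$ on. If $i\ge1$, it exists exactly
when the $i$th and $(i+1)$st boxes of $T$ are both removable from $T^{(i+1)}$,
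that is, when $d_i(T)\ne\pm1$.

If $i=0$, we may assume $k=1$. Then $\cL^\lambda$ is simple over the algebra
generated by $g_0$ and $w_1$, and $w_1$ has distinct eigenvalues on it. Let
$c=c_T(1)$. By \eqref{H0}, $g_0$ preserves the sum of the $c$- and
$(-c)$-eigenspaces, so this sum is all of $\cL^\lambda$. Also by \eqref{H0},
the coefficient of $v_T$ in $g_0v_T$ is $d_0(T)$ if $c\ne0$. If $S$ does not
exist, then $\dim\cL^\lambda=1$, and $e_0(T)=0$ because $g_0^2=\alpha^2$ (or by
definition, if $c=0$). If $S$ exists, then $c\neq0$ and $\dim\cL^\lambda=2$. Now
$g_0^2=\alpha^2$ shows that $e_0(T)$ is the product of the two off-diagonal
entries of $g_0$, and these are nonzero by simplicity.
\end{proof}

When the path $S$ exists it is unique, and we denote it by $s_iT$. It is the
only other path that agrees with $T$ outside level $i$. It satisfies
$s_is_iT=T$ and $e_i(s_iT)=e_i(T)$.

\begin{lemma}\label{lem:zero}
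If $c_T(1)=0$, then $\alpha=\beta$ and $g_0v_T=\alpha v_T$ in $\cL^\lambda$.
\end{lemma}

\begin{proof}
Since $x_1$ acts only on $M\otimes N\otimes V$, we may assume $k=1$. Then
$\dim\cL^\lambda=1$, so $g_0=\pm\alpha$ and $w_1-g_0=\pm\beta$ there. As $w_1=0$,
we get $\alpha=\beta$, and the added box has content $h=a-q$. By (F3),
$T^{(0)}$ contains the box in row $q$ and column $a$, but not the box in row
$q+1$ and column $a+1$. The latter is therefore the added box, and column $a+1$
of $\lambda/(a^p)$ has $q+1$ boxes. By (F3) again, $L(\lambda)$ does not occur
in $M\otimes L((b+1,b^{q-1}))$, which is the $b$-eigenspace of $y_1$. Hence
$y_1=-q$ and $x_1=z_1-y_1=a$ on $\cL^\lambda$.
\end{proof}

This case does occur: take $a=q=1$, $b=p=2$ and the path $(3,1)\subset(3,2)$.

\section{Seminormal forms for $\cH_k^\ext$}\label{sec:seminormal}

Fix $\lambda\in\cP_k$, and let $\cH^\lambda$ be a vector space with basis
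$\{v_T\mid T\in\cT_\lambda\}$. Consider operators of the form
\begin{equation}\label{eq:form}
\begin{aligned}
w_jv_T&=c_T(j)\,v_T&&(0\le j\le k),\\
g_iv_T&=[g_i]_{T,T}\,v_T+[g_i]_{T,s_iT}\,v_{s_iT}&&(0\le i<k),
\end{aligned}
\end{equation}
where the last term is omitted if $s_iT$ does not exist. When $c_T(1)=0$, the
formula of \cite{Da} for $[g_0]_{T,T}$ is undefined. In that case we prescribe
$[g_0]_{T,T}=\alpha$ as part of \eqref{eq:form}, in accordance with Lemma
\ref{lem:zero}.

A word $(i_1,\dots,i_r)$ is a \emph{walk} from $T_0\in\cT_\lambda$ if
$T_l=s_{i_l}T_{l-1}$ exists for $l=1,\dots,r$. Its \emph{weight} is
$\prod_l[g_{i_l}]_{T_{l-1},T_l}$. A \emph{braid pair} consists of the two
alternating words $(i,j,i,\dots)$ and $(j,i,j,\dots)$ of length $o_{ij}$, where
$i\ne j$.

\begin{lemma}\label{lem:walks}
\begin{enumerate}
\item[(a)] Two walks from $T$ have the same end if and only if they represent
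the same element of $W$.
\item[(b)] If one word of a braid pair is a walk from $T$, then so is the
other, and the numbers $e_{i_l}(T_{l-1})$ along the two walks agree up to order.
\end{enumerate}
\end{lemma}

\begin{proof}
Place $2k$ distinguishable tokens in a row, carrying the values
\[-c_T(k),\dots,-c_T(1),\ c_T(1),\dots,c_T(k).\]
The group $W$ permutes them faithfully: $s_0$ exchanges the two middle tokens,
and $s_i$ exchanges an adjacent pair and its mirror image. A step of a walk
changes the content vector, so it never exchanges tokens of equal value. Tokens
of equal value therefore stay in their original order. Hence the final
arrangement of tokens and the final content vector determine each other, which
proves (a).

The number $e_i$ attached to a step depends only on the pair of tokens being
exchanged. It is $1-(u-v)^{-2}$ for tokens with values $u,v$ that are not
mirror images, and an even function of $u$ for mirror images with values
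$\pm u$. The words of a braid pair are reduced words for the same element, so
they exchange the same pairs of tokens, each once. Applying Lemma
\ref{lem:moves} to each step of the second word in turn gives (b).
\end{proof}

\begin{prop}\label{prop:criterion}
The operators \eqref{eq:form} define an $\cH_k^\ext$-module if and only if
\begin{enumerate}
\item $[g_i]_{T,T}=d_i(T)$ for all $i$ and $T$;
\item $[g_i]_{T,s_iT}\,[g_i]_{s_iT,T}=e_i(T)$ whenever $s_iT$ exists;
\item whenever the words of a braid pair are walks from $T$, they have the same
weight.
\end{enumerate}
In that case $\cH^\lambda\cong\cL^\lambda$. In particular, $\cH^\lambda$ is simple
over both $\cH_k^\ext$ and $\cH_k$.
\end{prop}

These are the six conditions of \cite[Proposition 5.2]{Da}, taken in pairs.
The symmetric solution is the module of \cite[Theorem 5.3]{Da}, which we record
before proving the proposition. Fix one square root of each complex number.

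\begin{thm}\label{thm:values}
The following formulas make $\cH^\lambda$ a simple $\cH_k^\ext$-module,
isomorphic to $\cL^\lambda$ and simple over $\cH_k$. For all $j$ and all
$i\geq1$,
\[
w_jv_T=c_T(j)v_T,\qquad
t_iv_T=\frac{v_T}{c_T(i+1)-c_T(i)}
+\sqrt{1-\frac1{(c_T(i+1)-c_T(i))^2}}\;v_{s_iT}.
\]
With $c=c_T(1)$, we have $x_1v_T=av_T$ if $c=0$, and otherwise
\[
x_1v_T=\frac{(a-p)c+c^2+\alpha^2-\beta^2}{2c}\,v_T
+\sqrt{-\frac{(c^2-(\alpha+\beta)^2)(c^2-(\alpha-\beta)^2)}{4c^2}}\;v_{s_0T}.
\]
\end{thm}

\begin{proof}
The formulas say that $[g_i]_{T,T}=d_i(T)$ and
$[g_i]_{T,s_iT}=\sqrt{e_i(T)}$. Condition (2) holds because
$e_i(s_iT)=e_i(T)$, and condition (3) holds by Lemma \ref{lem:walks}(b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
\textbf{Part 1: the conditions are necessary, and $\cL^\lambda$ satisfies them.}
Take any $\cH_k$-module with basis $\{v_T\mid T\in\cT_\lambda\}$ in which
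$w_jv_T=c_T(j)v_T$ for $j\geq1$, and write $g_iv_T=\sum_S[g_i]_{T,S}v_S$. Apply
the relations in \eqref{H0} and \eqref{Hi} that are linear in $g_i$ to $v_T$,
and compare coefficients of $v_S$. For $S\ne T$ we find that
$[g_i]_{T,S}\neq0$ forces $\cc_S=s_i\cc_T$, that is, $S=s_iT$. For $S=T$ we
obtain (1), except when $i=0$ and $c_T(1)=0$. In that case (1) is prescribed in
\eqref{eq:form}, and it holds in $\cL^\lambda$ by Lemma \ref{lem:zero}. The
coefficient of $v_T$ in $g_i^2v_T$ now gives (2).

For (3), let $S$ be the common end of the two walks. They are reduced words, so
by Lemma \ref{lem:walks}(a) no shorter walk leads from $T$ to $S$. Hence, when
\eqref{Hbraid} is applied to $v_T$, the coefficients of $v_S$ on its two sides
are just the two weights.

\medskip\noindent
\textbf{Part 2: any solution is a rescaling of $\cL^\lambda$.}
Suppose that the numbers $[g_i]_{T,S}$ satisfy (1)--(3), and use primes for the
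basis and the coefficients of $\cL^\lambda$. By (2) and Lemma \ref{lem:moves},
all weights are nonzero. For a walk $\omega$, let $\rho(\omega)$ be its weight
divided by its primed weight.

By (2), $\rho$ is unchanged when two adjacent equal letters are deleted, and it
is inverted when the walk is reversed. By Lemma \ref{lem:walks} and (3),
replacing a factor of $\omega$ by the other word of its braid pair gives a walk
with the same ends and the same $\rho$. Tits' theorem
\cite[Theorem 3.3.1]{BB} states that any word in the generators of a Coxeter
group can be turned into a reduced word by such deletions and replacements. A
closed walk represents $1\in W$ by Lemma \ref{lem:walks}(a), so it can be turned
into the empty walk. Thus $\rho=1$ on closed walks, and $\rho(\omega)$ depends
only on the ends of $\omega$.

Fix $T_0\in\cT_\lambda$. The vectors $v'_T$ with $T$ reachable from $T_0$ span a
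submodule of $\cL^\lambda$, so every $T$ is reachable by Corollary
\ref{cor:simple}. Put $f(T)=\rho(\omega)$ for any walk $\omega$ from $T_0$ to
$T$. Then
\[f(s_iT)\,[g_i]'_{T,s_iT}=f(T)\,[g_i]_{T,s_iT}.\]
So the linear isomorphism $\cL^\lambda\to\cH^\lambda$, $v'_T\mapsto f(T)v_T$,
intertwines every $g_i$ and every $w_j$. These elements generate $\cH_k^\ext$.
Hence \eqref{eq:form} defines a module isomorphic to $\cL^\lambda$, and it is
simple over $\cH_k$ by Corollary \ref{cor:simple}.
\end{proof}

\end{document}
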